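\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\bC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\begin{document}
\title{Rationality of conjugacy classes\\ of simply connected groups and of\\ homogeneous spaces of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
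\maketitle

\begin{abstract}
We prove that every conjugacy class of a simply connected simple complex algebraic group is a rational variety, with the possible exception of two classes of $E_8$. We reduce the problem to twelve homogeneous spaces $G/H$ of the exceptional groups, with $H$ semisimple of maximal rank, and we show that ten of them are rational. The main tools are the geometry of triples of long root lines and the Rost invariant. Finally, we prove that the eleventh space $E_8/(A_4+A_4)$ is retract rational. The space $E_8/(D_5+A_3)$ is left open.
\end{abstract}
\tableofcontents

\section{Introduction, statement of the results}

Let $G$ be a connected complex linear algebraic group and $H$ a closed connected subgroup. The variety $G/H$ is unirational, and it is a classical problem to decide when it is rational, see \cite{CTS,CZ}. In this paper we consider the problem for the conjugacy classes of a simply connected semisimple group $G$. The semisimple classes are homogeneous spaces $G/H$ with $H$ connected and of maximal rank.

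Three earlier results are closest to ours. Popov \cite{Po} proved that all the adjoint orbits in the Lie algebra of $G$ are rational. Chin and Zhang \cite{CZ} proved that $G/H$ is rational for every connected $H$ of maximal rank, provided that the simple factors of $G$ have type $A$, $C$, $B_3$ or $G_2$. Finally, symmetric spaces are rational, by the work of Vust \cite{Vu}.

The centralizer of a semisimple element of the Lie algebra is a Levi subgroup. The group has in addition the {\it isolated} semisimple elements, whose centralizer is semisimple. In \S\ref{sec:red} we show that their classes are the only source of difficulty. Those which are not symmetric spaces are listed in Table \ref{tab}. To our knowledge, rationality was not known for any of the nine spaces of type $E$ in this table. Our main result is the following.

\begin{Th}\label{thm:1}
Let $G$ be a simply connected simple algebraic group over $\bC$ and $C\subset G$ a conjugacy class. Then $C$ is a rational variety, except possibly when $G=E_8$ and $C$ is one of the following two semisimple classes:
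\begin{itemize}
\item[1.] the class of elements of order $5$ with centralizer of type $A_4+A_4$;
\item[2.] the class of elements of order $4$ with centralizer of type $D_5+A_3$.
\end{itemize}
\end{Th}

A conjugacy class of a connected reductive group is a central translate of a class of the derived group. Hence we get:

\begin{Cor}
Let $G$ be a connected reductive group whose derived group is simply connected and has no factor of type $E_8$. Then all the conjugacy classes of $G$ are rational.
\end{Cor}

The classes of order three are studied in \S\ref{sec:three}. An element $s$ of order three and a line $x$ spanned by a long root vector determine a triple $(x,sx,s^2x)$. In general this triple generates a subalgebra $\fsl_3$, and $s$ induces an automorphism of its centralizer. In this way the class is fibred by twisted forms of a class of a smaller group. The twisting needs attention, since over a nonclosed field even a form of $G/T$, with $T$ a maximal torus, can fail to be stably rational \cite{CKPR}. In \S\ref{sec:even} we fibre the classes of order four and six over symmetric spaces and describe the generic fibres in terms of one quaternion algebra.

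Recall that a variety $X$ is {\it retract rational} if the identity map of a dense open subset of $X$ factors through an open subset of an affine space. In \S\ref{sec:five} we prove this weaker property for the first exceptional class.

\begin{Th}\label{thm:2}
The conjugacy class $E_8/(A_4+A_4)$ is retract rational.
\end{Th}

By \cite{BdS}, a maximal connected subgroup of maximal rank is either parabolic or the centralizer of an isolated element whose image in the adjoint group has prime order. Theorems \ref{thm:1} and \ref{thm:2} therefore give the following.

\begin{Cor}
Let $H$ be a maximal connected proper subgroup of a simple group $G$, with $\operatorname{rk}H=\operatorname{rk}G$. Then $G/H$ is retract rational. It is rational, except possibly for $E_8/(A_4+A_4)$.
\end{Cor}

We stress that the solution is not complete. We do not know whether the class 1 of Theorem \ref{thm:1} is rational, and for the class 2 we do not obtain even retract rationality. We also do not treat groups which are not simply connected.

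\section{Reduction to the isolated conjugacy classes}\label{sec:red}

All fields in the paper contain $\bC$. We write $X\sim Y$ if the varieties $X$ and $Y$ are birational over the ground field under consideration, and we denote by $\omega$ a primitive cube root of unity.

\subsection{Parabolic reduction}

The argument of this subsection is the group version of the one used for adjoint orbits, cf.\ \cite{Po}.

\begin{Lem}\label{lem:par}
Let $H\subset G$ be connected reductive groups and $\lambda$ a cocharacter of $H$. Let $P=LU\subset G$ and $P_H=L_HU_H\subset H$ be the parabolic subgroups defined by $\lambda$. Then $G/P_H\sim L/L_H\times\bA^n$ for some $n$.
\end{Lem}
\pf
The fibration $G/P_H\to G/P$ is trivial over the big cell, with fibre $P/P_H$. Let $U_i\subset U$ be the normal subgroup of $P$ which corresponds to the $\lambda$-weights $\geq i$. Each map $P/U_{i+1}P_H\to P/U_iP_H$ is a bundle of affine spaces with affine structure group, so it is generically trivial. It remains to note that $P/U_1P_H=L/L_H$.
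\qed

\begin{Prop}\label{prop:red}
Let $G$ be simply connected and semisimple, and let $C$ be a class which does not consist of isolated semisimple elements. Then $C$ is birational to the product of an affine space and a conjugacy class of a proper Levi subgroup of $G$.
\end{Prop}
\pf
Let $s\exp(e)$ be the Jordan decomposition of an element of $C$. The group $H=Z_G(s)$ is connected and reductive, and $C=G/Z_H(e)$.

If $e\neq0$, let $\lambda$ be a Jacobson--Morozov cocharacter of $H$ for $e$. Then $Z_H(e)\subset P_H$ and the $P_H$-orbit of $e$ is open in $\mathfrak h_{\geq2}$. So $C$ is an open subset of a vector bundle over $G/P_H$. If $e=0$, then $H$ is not semisimple and we take a nontrivial central cocharacter $\lambda$ of $H$, so that $C=G/P_H$. In both cases $L$ is a proper Levi subgroup, $L_H=Z_L(s)$ and Lemma \ref{lem:par} applies.
\qed

\subsection{List of the isolated classes}

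Let $G$ be simple and simply connected. Its isolated classes correspond to the nodes of the extended Dynkin diagram. The diagram of $H=Z_G(s)$ is obtained by deleting the node, and the order $a$ of $\Ad s$ is the mark of the node, see \cite{BdS,GOV}. We call $a$ the {\it order of the class}.

If $a=1$ the class is a point, and if $a=2$ it is a symmetric space. We recall the following from \cite{Vu}.

\begin{Lem}\label{lem:sym}
Let $\sigma$ be an involution of a connected reductive group $G$, and let $P=LU$ be a parabolic subgroup opposite to $\sigma(P)$, with $L=P\cap\sigma(P)$. Then the natural map $U\times L/L^\sigma\to G/G^\sigma$ is an open embedding. If $P$ is minimal with this property then $L/L^\sigma$ is a torus. In particular $G/G^\sigma$ is rational.
\end{Lem}

The spaces with $a\geq3$ are given in Table \ref{tab}. The first one is an affine quadric, hence rational.

\begin{table}[ht]
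\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $H$ & $a$ & $\dim G/H$ & Reference\\ \hline\hline
$G_2$ & $A_2$ & 3 & 6 & quadric\\ \hline
$F_4$ & $A_2+\tilde A_2$ & 3 & 36 & Proposition \ref{prop:F4E6}\\ \hline
$E_6$ & $3A_2$ & 3 & 54 & Proposition \ref{prop:F4E6}\\ \hline
$E_7$ & $A_5+A_2$ & 3 & 90 & Proposition \ref{prop:E7}\\ \hline
$E_8$ & $A_8$ & 3 & 168 & Proposition \ref{prop:E8}\\ \hline
$E_8$ & $E_6+A_2$ & 3 & 162 & Proposition \ref{prop:E8}\\ \hline
$F_4$ & $A_3+\tilde A_1$ & 4 & 34 & Proposition \ref{prop:F44}\\ \hline
$E_7$ & $2A_3+A_1$ & 4 & 100 & Proposition \ref{prop:four}\\ \hline
$E_8$ & $A_7+A_1$ & 4 & 182 & Proposition \ref{prop:four}\\ \hline
$E_8$ & $A_5+A_2+A_1$ & 6 & 202 & Proposition \ref{prop:six}\\ \hline
$E_8$ & $A_4+A_4$ & 5 & 200 & Theorem \ref{thm:2}\\ \hline
$E_8$ & $D_5+A_3$ & 4 & 188 & open\\ \hline
\end{tabular}
\caption{Isolated conjugacy classes of order at least three.}\label{tab}
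\end{table}

\subsection{Preliminaries on torsors}

The {\it generic torsor} of $G/H$ is the generic fibre of $G\to G/H$. The $G$-torsor induced from it is trivial. For an $H$-variety $X$, the generic fibre of $G\times^HX\to G/H$ is the twist of $X$ by the generic torsor. We shall use the following known facts.

\begin{itemize}
\item[(T1)] Quasi-trivial tori are rational and have no nontrivial torsors over a field. Quasi-split simply connected semisimple groups and semisimple groups of rank $\leq2$ are rational. The variety of maximal tori of a reductive group is rational. See \cite{Vo}.
\item[(T2)] Over $\bC(u)$, every connected reductive group is quasi-split, and every homogeneous space of a connected linear group has a rational point (Steinberg and Springer, see \cite[III.2]{Se}).
\item[(T3)] For a simply connected absolutely simple group $N$ over $K$, let
$$r_N:H^1(K,N)\to H^3(K,\mathbb Q/\mathbb Z(2))$$
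be the Rost invariant. It commutes with homomorphisms of Dynkin index one \cite{GMS}, and twisting by a torsor $\xi$ translates it by $r_N(\xi)$ \cite{Gi1}. Its kernel is trivial if $N$ is quasi-split of type $A_2$, $B_4$, $F_4$ or $E_6$ \cite{Ga}. The kernel is also trivial if $N=\SL_1(B)$ and the degree of $B$ is square-free. Explicitly, in this case $\lambda\in K^*$ is a reduced norm from $B$ if and only if $(\lambda)\cup[B]=0$ \cite{MS}.
\item[(T4)] Let $N$ be a quasi-split semisimple group over $K$. Every homogeneous space of $N$ whose geometric stabilizers are maximal tori has a $K$-point. This is a restatement of the theorem of Gille \cite{Gi2} and Raghunathan \cite{Ra} that every torsor under the Weyl group is the type of a maximal $K$-torus of $N$.
\end{itemize}

In particular, if $N$ is one of the groups listed in (T3) and $N\to G$ has Dynkin index one, then an $N$-torsor which induces the trivial $G$-torsor is trivial.

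\begin{Lem}\label{lem:torus}
Let $N$ be a quasi-split simply connected $K$-group of geometric type $rA_2$. Let $\theta$ be a $K$-automorphism of $N$ which is inner of order three over $\overline K$, and assume that $T=N^\theta$ is a maximal torus. Then:
\begin{itemize}
\item[1.] the map $H^1(F,T)\to H^1(F,N)$ is trivial for every field $F\supset K$;
\item[2.] if $N\subset G'$, where $G'$ is a connected $K$-rational linear group, then $G'/T\times\bA^{6r}$ is $K$-rational.
\end{itemize}
\end{Lem}
\pf
The pair $(N,T)$ is a product of Weil restrictions of pairs with $r=1$. We first assume $r=1$.

The three roots on whose root spaces $\theta$ acts as $\omega$ have sum zero and are permuted by the Galois group. Over an extension of $F$ of degree $1$ or $3$, one of them is fixed and the other two form a Galois-stable base. The fundamental weights are then permuted, so $T$ becomes quasi-trivial. Hence every $T$-torsor is split by an extension of odd degree. If $N=\SL_3$ there is nothing to prove. If $N$ is unitary, an $N$-torsor is trivial as soon as its hermitian form is the split one, and this can be checked over an extension of odd degree by Springer's theorem. This proves 1.

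The six weights $\pm\varepsilon_i$ of the two $3$-dimensional representations form the Galois set of an algebra $E_3\otimes E_2$, where $E_n$ is \'etale of degree $n$. They embed $T$ in the quasi-trivial torus $R=R_{E_3\otimes E_2/K}\bG_m$, and the two norm maps identify $R/T$ with
$$\{(a,b)\in E_3^*\times E_2^*\mid N_{E_3/K}(a)=N_{E_2/K}(b)\}.$$
This hypersurface equates a cubic and a quadratic form, so it is rational by projection from the origin.

For any $r$ we thus get $T\subset R$, with $R$ quasi-trivial of dimension $6r$ and $R/T$ rational. The variety $(G'\times R)/T$ is an $R$-torsor over $G'/T$ and a $G'$-torsor over $R/T$. Both are generically trivial, the second one by 1. Hence $G'/T\times R\sim G'\times R/T$.
\qed

\section{Conjugacy classes of order three}\label{sec:three}

\subsection{Triples of long root lines}

In this subsection the ground field is algebraically closed and $G$ is simply connected of type $G_2$, $F_4$, $E_6$ or $E_8$. Let $\cP=G/P\subset\mathbb P(\fg)$ be the variety of lines spanned by long root vectors, and put $d=\dim\cP$. We use the standard chain
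$$M=\SL_3\subset G_2\subset F_4\subset E_6\subset E_8,$$
in which all the inclusions have Dynkin index one. Let $M'=Z_G(M)$. Then
\begin{equation}\label{eq:dec}
\fg=\fm+\fm'+\bC^3\otimes J+(\bC^3\otimes J)^*,
\end{equation}
where $J$ is an $M'$-module of dimension $j$, and $d=2j+3$:
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$G$ & $G_2$ & $F_4$ & $E_6$ & $E_8$\\ \hline
$M'$ & $\mu_3$ & $\SL_3$ & $\SL_3\times\SL_3$ & $E_6$ (simply connected)\\ \hline
$j$ & 1 & 6 & 9 & 27\\ \hline
$d$ & 5 & 15 & 21 & 57\\ \hline
\end{tabular}
\end{center}
The next lemma is a form of the known fact that three general long root elements generate $\fsl_3$, cf.\ \cite{CSUW}. The long root lines of $\fm$ form the flag variety $\cF\subset\cP$ of the projective plane.

\begin{Lem}\label{lem:triple}
A general triple $t\in\cP^3$ is conjugate to a general triple in $\cF^3$. The stabilizer of the latter is $M'$, and its members are cyclically permuted by an element $c\in M$ with eigenvalues $1,\omega,\omega^2$. The general $G$-orbits in $\cP^3$ are separated by one rational function $u$, which is invariant under $\operatorname{Aut}(\fg)$ and compatible with the above inclusions.
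\end{Lem}
\pf
A general triple of flags $(v_i,\varphi_i)$ has trivial stabilizer in $\PGL_3$. Its orbit is determined by the triple ratio
$$\tau=\frac{\varphi_1(v_2)\varphi_2(v_3)\varphi_3(v_1)}{\varphi_1(v_3)\varphi_2(v_1)\varphi_3(v_2)}.$$
As $\tau$ is invariant under cyclic permutations, there is an element of order three of $\PGL_3$ which permutes the flags cyclically. It permutes three independent points, so it lifts to the required $c$.

The outer automorphisms of $\fm$ send $\tau$ to $\tau^{-1}$, and they are realized in $G_2$. The three root vectors generate $\fm$, as one sees from the example $e_{12},e_{23},e_{31}$. Hence an automorphism of $\fg$ which takes one general triple of $\cF^3$ to another one normalizes $\fm$. It follows that the stabilizer in $G$ is $M'$ and that $u=\tau+\tau^{-1}$ separates the orbits. These orbits fill a subset of dimension
$$1+\dim G-\dim M'=9+6j=3d,$$
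which is therefore dense.
\qed

By the classification of inner automorphisms of order three \cite{GOV}, the possible dimensions $h$ of the fixed subalgebra are
$$16,\,22\ \text{ for }F_4;\qquad 24,\,28,\,30,\,36,\,46\ \text{ for }E_6;\qquad 80,\,86,\,92,\,134\ \text{ for }E_8.$$
For each of the pairs
\begin{equation}\label{eq:pairs}
(G,h)=(F_4,16),\ (E_6,24),\ (E_6,30),\ (E_8,80),\ (E_8,86)
\end{equation}
there is exactly one conjugacy class $C\subset G$ of elements inducing such an automorphism. Except for $(E_6,30)$, these classes appear in Table \ref{tab}.

\begin{Lem}\label{lem:fibre}
Let $C$ be one of the classes \eqref{eq:pairs}. Its elements satisfy $s^3=1$ and the map
$$f:C\times\cP\to\cP^3,\qquad (s,x)\mapsto(x,sx,s^2x)$$
is dominant. Its fibre over a general triple of $\cF^3$ is identified with
$$\{cs'\mid s'\in M',\ s'^3=1,\ \dim Z_{M'}(s')=h-2-2j\}.$$
Except for $(E_6,30)$, this fibre is a single $M'$-orbit.
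\end{Lem}
\pf
Let $s'\in M'$ satisfy $s'^3=1$. Since $c$ has eigenvalues $1,\omega,\omega^2$, the fixed space of $cs'$ on $\bC^3\otimes J$ has dimension $j$. By \eqref{eq:dec},
$$\dim Z_G(cs')=2+\dim Z_{M'}(s')+2j.$$
In the five cases \eqref{eq:pairs} we need $\dim Z_{M'}(s')=2,4,10,24,30$, respectively. Let $c_0\in\SL_3$ be regular of order three. The first three values are attained by $c_0$, $(c_0,c_0)$ and $(1,c_0)$. The last two are attained by the two elements of $E_6$ obtained in this way.

So $C$ contains elements $cs'$. This shows that $s^3=1$ on $C$ and that $f$ is dominant. Conversely, if $s\in C$ permutes the triple cyclically, then $s'=c^{-1}s$ lies in $M'$ and $s'^3=1$. Except in the third case, the conditions on $s'$ determine its class in $M'$.
\qed

We now take the ground field $\bC$ and exclude the case $(E_6,30)$. Let $x_0\in\cP$ be the line fixed by $P=LU$, and let $x_1$ be the opposite line fixed by $L$. The group $U$ acts simply transitively on the lines opposite to $x_0$. By Lemma \ref{lem:fibre}, a dense open subset of $C$ is thus isomorphic to $U\times X$, where $X=\{s\in C\mid sx_0=x_1\}$. Hence
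\begin{equation}\label{eq:slice}
C\sim\bA^d\times X.
\end{equation}
The map $X\to\cP$, $s\mapsto s^2x_0$, is dominant and $L$-equivariant, and the function $u(x_0,x_1,\cdot)$ separates the general $L$-orbits in $\cP$. Put $K_0=\bC(u)$ and let $X_u\to\cP_u$ be the generic fibres of $u$, taken inside the set of general triples. By Lemmata \ref{lem:triple} and \ref{lem:fibre}, both are homogeneous spaces of $L$ over $K_0$. By (T2) there is a point $s\in X_u(K_0)$, and we obtain
\begin{equation}\label{eq:gen}
X_u=L/N^\theta,\qquad \cP_u=L/N.
\end{equation}
Here $N\subset L_{K_0}$ is a form of $M'$, which is quasi-split by (T2), and $\theta$ is the automorphism of $N$ induced by $s$. Geometrically, $\theta$ is the conjugation by $s'$.

\subsection{The groups $F_4$, $E_6$ and $E_7$}

\begin{Prop}\label{prop:F4E6}
The spaces $F_4/(A_2+\tilde A_2)$ and $E_6/3A_2$ are rational.
\end{Prop}
\pf
In these cases $N$ has type $rA_2$, with $r=1$ and $r=2$ respectively, and $N^\theta$ is a maximal torus. By Lemma \ref{lem:torus} and \eqref{eq:gen}, $X_u\times\bA^{6r}$ is rational over $K_0$. So $X\times\bA^{6r}$ is rational over $\bC$. Since $6r\leq d$, the claim follows from \eqref{eq:slice}.
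\qed

For $E_7$ it is simpler to use another flag variety.

\begin{Prop}\label{prop:E7}
The space $E_7/(A_5+A_2)$ is rational.
\end{Prop}
\pf
There are two classes with this centralizer, and they differ by the nontrivial central element. They are the only classes of order three with centralizer of dimension $43$. Let $C$ be the one with $s^3=1$.

Let $\mathcal Q$ be the $27$-dimensional flag variety of $G=E_7$. The unipotent radical of the corresponding parabolic subgroup is the Albert algebra $J$, and the Levi subgroup acts on $J$ through the structure group. Hence $G$ has an open orbit in $\mathcal Q^3$, with stabilizer $F_4\times\mu_2$. A triple of this orbit lies on a projective line which is an orbit of the group $\SL_2=Z_G(F_4)$. It is cyclically permuted by an element $c\in\SL_2$ of order three.

Under $\SL_2\times F_4$ we have $\fg=\fsl_2+\mathfrak f_4+\fsl_2\otimes\bC^{26}$. So $\dim Z_G(cs')=27+\dim Z_{F_4}(s')$ for $s'\in F_4$ with $s'^3=1$. As in Lemma \ref{lem:fibre}, we see that for a fixed $x_0\in\mathcal Q$ the map
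$$C\to\mathcal Q^2,\qquad s\mapsto(sx_0,s^2x_0)$$
is dominant, with general fibre $F_4/(A_2+\tilde A_2)$. Its generic fibre is the twist of this variety by the $F_4$-torsor attached to an isotope of the split Albert algebra. Such an isotope is split \cite{KMRT}. Thus $C\sim\mathcal Q^2\times F_4/(A_2+\tilde A_2)$, and Proposition \ref{prop:F4E6} applies.
\qed

\subsection{The group $E_8$}

For $G=E_8$ the group $N$ in \eqref{eq:gen} is quasi-split of type $E_6$. The variety $Y=N/N^\theta$ is a $K_0$-form of one of the classes $(E_6,24)$ and $(E_6,30)$. We apply the construction with triples a second time, now over $K_0$.

\begin{Lem}\label{lem:Y}
The variety $Y\times\bA^{35}$ is rational over $K_0$.
\end{Lem}
\pf
Let $\cP'$ be the variety of long root lines of $N$. It is $K_0$-rational of dimension $21$. To the point $gN^\theta\in Y$ we attach the automorphism $g\theta g^{-1}$ of $N$. This defines over $K_0$ the dominant $N$-equivariant map $f:Y\times\cP'\to\cP'^3$ of Lemma \ref{lem:fibre}. The invariant $u'$ of Lemma \ref{lem:triple} for $N$ is also defined over $K_0$, since it is invariant under all automorphisms.

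A general fibre of $f$ is a finite union of orbits of the stabilizer of the triple. So the field $K_1=K_0(Y\times\cP')^N$ is finite over $K_0(u')$. It is contained in the purely transcendental extension $K_0(N\times\cP')$, hence it is purely transcendental over $K_0$ by L\"uroth's theorem. By Rosenlicht's theorem, $K_0(Y\times\cP')$ is the function field of a homogeneous space $\Omega$ of $N$ over $K_1$. It suffices to prove that $\Omega\times\bA^{14}$ is rational over $K_1$.

We first construct a point of $\Omega$. Being quasi-split, $N$ contains the split group $F_4$, and therefore its subgroup $G_2\times\PGL_2$. The triples of long root lines of $G_2$ with invariant $u'$ form a homogeneous space of $G_2$ over $\bC(u')$. By (T2) it has a rational point $t$, which we regard as a $K_1$-point of $\cP'^3$. Its stabilizer $N'\subset N$ is a form of $\SL_3\times\SL_3$ and contains the split group $\PGL_2$. Geometrically, this $\PGL_2=\mathrm{SO}_3$ is embedded diagonally in $\SL_3\times\SL_3$. So the Lie algebra of $N'$ has a regular nilpotent element over $K_1$, and $N'$ is quasi-split.

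The fibre $\Omega_t$ of $\Omega$ over $t$ is a homogeneous space of $N'$. By Lemma \ref{lem:fibre}, its geometric stabilizer is the centralizer of an element of order three, of dimension $4$ or $10$. The centralizers of semisimple elements of $\SL_3$ have dimension $2$, $4$ or $8$, so there are two cases.
\begin{itemize}
\item[(i)] The geometric stabilizer is a maximal torus. By (T4), $\Omega_t$ has a $K_1$-point. Its stabilizer $T$ is the fixed group of the automorphism of $N'$ attached to this point. Then $\Omega=N/T$, and $\Omega\times\bA^{12}$ is rational by Lemma \ref{lem:torus}.
\item[(ii)] Exactly one of the two geometric factors of $N'$ acts trivially on $\Omega_t$. Then $N'=N_1\times N_2$ over $K_1$, where $N_1$ acts trivially and the stabilizers in $N_2$ are maximal tori. By (T4) again, $\Omega=N/(N_1\times T)$, with $T\subset N_2$ as in Lemma \ref{lem:torus}.

Let $(\eta,\xi)$ be the generic torsor of this space. The $N_2$-torsor induced by $\xi$ is trivial by Lemma \ref{lem:torus}, so $\eta$ induces the trivial $N$-torsor. The subgroup $N_1$ has Dynkin index one, so $\eta$ is trivial by (T3). This means that $N/T\sim\Omega\times N_1$. Since $N_1$ is rational of dimension $8$ and $N/T\times\bA^6$ is rational, so is $\Omega\times\bA^{14}$.\qed
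\end{itemize}

\begin{Prop}\label{prop:E8}
The spaces $E_8/A_8$ and $E_8/(E_6+A_2)$ are rational.
\end{Prop}
\pf
The generic torsor of $\cP_u=L/N$ induces the trivial $L$-torsor, hence the trivial $E_8$-torsor. It is trivial by (T3). By \eqref{eq:gen}, the generic fibre of $X\to\cP$ is therefore the base change of $Y$ from $K_0$ to $\bC(\cP)$. As $\cP$ is rational, $X\times\bA^{35}$ is rational over $\bC$ by Lemma \ref{lem:Y}. We conclude by \eqref{eq:slice}, because $d=57$.
\qed

\section{Conjugacy classes of order four and six}\label{sec:even}

If $a=4$ or $6$, then $H$ is contained in the fixed group $Z$ of the involution $\sigma=(\Ad s)^{a/2}$, and $G/H$ is fibred over the symmetric space $G/Z$. The type of $Z$ is determined by the requirement that it contain $H$. It is $B_4$ for $F_4/(A_3+\tilde A_1)$ and $D_6+A_1$ for $E_7/(2A_3+A_1)$. It is $E_7+A_1$ for both $E_8/(A_7+A_1)$ and $E_8/(A_5+A_2+A_1)$.

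\begin{Prop}\label{prop:F44}
The space $F_4/(A_3+\tilde A_1)$ is rational.
\end{Prop}
\pf
Here $Z=\Spin_9$ has Dynkin index one, so the generic torsor of $G/Z$ is trivial by (T3). Hence $G/H\sim G/Z\times Z/H$, and both factors are symmetric spaces.
\qed

\subsection{Reduction to a quaternion algebra}

In the other three cases $Z=\SL_2\cdot G_1$ and $H=\SL_2\cdot H_1$, where $\SL_2$ is a long root subgroup and $\sigma$ is the conjugation by its central element. We may take this $\SL_2$ inside the first factor of the standard subgroup $G_2\times G_0\subset G$. The groups involved are:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $G_1$ & $G_0$ & $M'=Z_G(M)$ & $\dim J_0$\\ \hline\hline
$E_7$ & $\Spin_{12}$ & $\mathrm{Sp}_6$ & $\SL_6$ & 14\\ \hline
$E_8$ & $E_7$ & $F_4$ & $E_6$ & 26\\ \hline
\end{tabular}
\end{center}
Here $M\subset G_2$ is the long root $\SL_3$, and $J_0$ is the traceless part of the Jordan algebra of hermitian $3\times3$ matrices with derivation algebra $\fg_0$. The short root subgroup $\widetilde\Gamma\cong\SL_2$ of $G_2^\sigma=\mathrm{SO}_4$ lies in $G_1$. Under $G_2\times G_0$ and $\widetilde\Gamma\times G_0$, respectively, we have
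\begin{equation}\label{eq:tits}
\fg=\fg_2+\fg_0+\bC^7\otimes J_0,\qquad \fg_1=\fsl_2+\fg_0+\fsl_2\otimes J_0.
\end{equation}
The group $\Gamma=\widetilde\Gamma/\{\pm1\}=\PGL_2$ acts on $G_1$ by conjugation and on $W=G_1/H_1=Z/H$ by translation. For a quaternion algebra $Q$, we denote by an upper index $Q$ the twist of a $\Gamma$-variety by the corresponding torsor.

\begin{Lem}\label{lem:Q}
There are a purely transcendental extension $F/\bC$ and a quaternion algebra $Q$ over $F$ such that $\bC(G/H)\cong F(W^Q\times\bA^n)$. Here $n=48$ for $G=E_7$ and $n=84$ for $G=E_8$.
\end{Lem}
\pf
The involution $\sigma$ acts by inversion on a maximal torus $T_2$ of $G_2$, and we choose $M\supset T_2$. By \eqref{eq:tits}, a regular cocharacter of $T_2$ defines a parabolic subgroup $P=LU$ of $G$ with
$$L=Z_G(T_2)=(T_2\times M')/\mu_3,\qquad\dim U=n.$$
It is opposite to $\sigma(P)$. Since $\sigma$ acts as $-1$ on the zero weight space of $\bC^7$, we have $M'^\sigma=G_0$. It follows that $L^\sigma=V\times G_0$, where $V$ is the $2$-torsion subgroup of $T_2$. By Lemma \ref{lem:sym},
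$$G/H\sim U\times(L\times^{V\times G_0}W),$$
and $F=\bC(L/L^\sigma)$ is purely transcendental.

Let $(\xi,\eta)$ be the generic torsor of $L/L^\sigma$. As $\xi$ induces the trivial $T_2$-torsor, $\eta$ induces the trivial torsor under $L$, hence under $G$. So $\eta$ is trivial: this is automatic for $\mathrm{Sp}_6$ and follows from (T3) for $F_4$. Finally, $V$ lies in $\mathrm{SO}_4=\SL_2\cdot\widetilde\Gamma$, and the factor $\SL_2$ acts trivially on $W$. So $V$ acts on $W$ through $\Gamma$, and we take for $Q$ the image of $\xi$ in $H^1(F,\Gamma)$.
\qed

Let $S$ be a maximal torus of $G_0$. A general cocharacter of $S$ defines a parabolic subgroup $P_1=L_1U_1$ of $G_1$, with $L_1=Z_{G_1}(S)\supset\widetilde\Gamma$. The zero weight space of $J_0$ consists of the traceless diagonal matrices. Thus \eqref{eq:tits} shows that $L_1$ has connected centre $S$ and derived group $\SL_2^3$, in which $\widetilde\Gamma$ is embedded diagonally. The Weyl group of $G_0$ induces all the permutations of the three factors.

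\begin{Lem}\label{lem:quat}
Let $Q_0\subset Q$ be the space of pure quaternions. The two hypersurfaces
$$\Nrd(z_1z_2z_3)=t^2,$$
in $Q^3\times\bA^1$ and in $Q_0^3\times\bA^1$, are rational over $F$.
\end{Lem}
\pf
The map $Q_0^2\to Q$, $(z_1,z_2)\mapsto y=z_1z_2$, is birationally a vector bundle of rank two, because its fibre is given by the linear condition $\operatorname{Trd}(z_1y)=0$ on $z_1\in Q_0$. So in both cases we can take $w=z_1z_2z_3\in Q$ as a new variable. The hypersurface becomes the product of an affine space and the isotropic quadric $\Nrd(w)=t^2$.
\qed

\subsection{The classes of order four}

\begin{Prop}\label{prop:four}
The spaces $E_7/(2A_3+A_1)$ and $E_8/(A_7+A_1)$ are rational.
\end{Prop}
\pf
By Lemma \ref{lem:Q} it suffices to show that $W^Q$ is rational over $F$. Here $W=G_1/G_1^\theta$ is the symmetric space $D_6/2A_3$ or $E_7/A_7$, so $\theta$ is a Chevalley involution. Changing the base point of $W$, we may assume that $\theta$ acts by inversion on a maximal torus $T\subset L_1$.

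Lemma \ref{lem:sym} gives an open subset $U_1\times L_1/L_1^\theta$ of $W$, and this decomposition is $\Gamma$-equivariant. The map $L_1/L_1^\theta\to W_1=L_1/SL_1^\theta$ is a torsor under a quotient $S'$ of $S$ by a finite group, and $\Gamma$ acts trivially on $S'$. After twisting, we get
\begin{equation}\label{eq:W}
W^Q\sim U_1^Q\times S'\times W_1^Q,\qquad\dim S'\geq3.
\end{equation}

We now identify $W_1$. The centre of $L_1$ is generated by $S$ and the centre of $G_1$, and the latter lies in the $2$-torsion subgroup $T[2]\subset L_1^\theta$. So $W_1=\PGL_2^3/D$ for a subgroup $D$ with $\mathrm{SO}_2^3\subset D\subset\mathrm O_2^3$. The group $D/\mathrm{SO}_2^3\subset\{\pm1\}^3$ contains the image of $T[2]$ under the simple roots $(\alpha_1,\alpha_2,\alpha_3)$ of $L_1$.

We claim that this image contains the subgroup of even sign changes. By duality, we must show that no $\alpha_i$ and no sum $\alpha_i+\alpha_k$ with $i\neq k$ is divisible by two in the weight lattice of $G_1$. This is clear for $\alpha_i$. The sum of two orthogonal simple roots is divisible by two only if the two nodes have the same neighbours. By the permutation symmetry, this would hold for all three pairs at once, which is impossible in the diagrams $D_6$ and $E_7$.

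There are therefore two possibilities. If $D=\mathrm O_2^3$, then $W_1^Q$ is open in $\mathbb P(Q_0)^3$. Otherwise $W_1^Q$ is the quotient of $\{z\in Q_0\mid\Nrd z=1\}^3$ by the even sign changes. It is then birational to the quotient of the second hypersurface of Lemma \ref{lem:quat} by the action $(z_i,t)\mapsto(\lambda_iz_i,\lambda_1\lambda_2\lambda_3t)$ of $\bG_m^3$. In both cases $W_1^Q\times\bA^3$ is rational, and we conclude by \eqref{eq:W}.
\qed

\subsection{The class of order six}

Now $G_1=E_7$ and $H_1$ has type $A_5+A_2$. We need two auxiliary results.

\begin{Lem}\label{lem:G1}
The group $G_1^Q$ is rational over $F$.
\end{Lem}
\pf
By the big cell for $P_1$, the variety $G_1^Q$ is birational to the product of an affine space, the split torus $S$ of rank four, and $(L_1/S)^Q$. The group $L_1/S$ is a central quotient of $\SL_2^3$. Its centre has order at most two, and the kernel is stable under permutations of the factors. So $L_1/S$ is either $\PGL_2^3$ or the quotient by the even subgroup of $\mu_2^3$. In the first case the twist is open in $\mathbb P(Q)^3$. In the second case it is birational to the quotient by $\bG_m^3$ of the first hypersurface of Lemma \ref{lem:quat}. Hence $(L_1/S)^Q\times\bA^3$ is rational.
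\qed

\begin{Lem}\label{lem:SL}
If $B$ is a central simple algebra of degree $6$, then $\SL_1(B)\times\bA^{12}$ is rational.
\end{Lem}
\pf
Write $B=B_2\otimes B_3$ with $\deg B_i=i$. By (T3), a scalar is a reduced norm from $B$ if and only if it is one from both $B_2$ and $B_3$, over any extension of the ground field. Consider the variety of invertible triples
$$\Sigma=\{(b,b_2,b_3)\in B\times B_2\times B_3\mid\Nrd b=\Nrd b_2=\Nrd b_3\}.$$
Its projection to $B$ is a generically trivial torsor under $\SL_1(B_2)\times\SL_1(B_3)$, so $\Sigma$ is rational by (T1). Its projection to the hypersurface $\Nrd b_2=\Nrd b_3$ is a generically trivial torsor under $\SL_1(B)$. This hypersurface has dimension $12$ and is rational by projection from the origin.
\qed

\begin{Prop}\label{prop:six}
The space $E_8/(A_5+A_2+A_1)$ is rational.
\end{Prop}
\pf
By Lemma \ref{lem:Q} it suffices to show that $W^Q\times\bA^{53}$ is rational over $F$.

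Write the split Albert algebra as the first Tits construction $J(M_3,1)$. This gives the subgroup $(\SL_3\times\SL_3)/\mu_3$ of $G_0=F_4$, and its diagonal subgroup $\Pi=\operatorname{Aut}(M_3)=\PGL_3$. Every $\Pi$-torsor induces the trivial $F_4$-torsor, because $J(A,1)$ is split for every central simple algebra $A$ of degree three \cite{KMRT}. Since $\Gamma$ centralizes $F_4$, we have $\Pi\subset F_4\subset G_1^Q$, and
\begin{equation}\label{eq:Pi}
\text{every $\Pi$-torsor induces the trivial $G_1^Q$-torsor.}
\end{equation}

Changing the base point of $W$, we may assume that $H_1=(\SL_3\times\SL_6)/\mu_3$ is the centralizer of the centre of the long root factor $\SL_3\subset F_4$. Then $H_1=\SL_6\rtimes\Pi$ and $\widetilde\Gamma\subset\SL_6$. Hence $W^Q=G_1^Q/H_1^Q$, with $H_1^Q=\SL_6^Q\rtimes\Pi$.

Let $\xi$ be the generic torsor of $W^Q$. Let $\nu$ be the $\Pi$-torsor obtained from $\xi$ by projection, which we also regard as an $H_1^Q$-torsor. Twisting $\SL_6^Q$ by $\nu$ gives a group $\SL_1(B)$, with $B$ of degree $6$ over $F(W^Q)$. After twisting by $\nu$, the class $\xi$ comes from a class $\lambda$ of $\SL_1(B)$-torsors. Both $\xi$ and $\nu$ induce the trivial $G_1^Q$-torsor, by \eqref{eq:Pi}. So $\lambda$ induces the trivial torsor under the twisted group of type $E_7$. As $\SL_6\subset E_7$ has Dynkin index one, $\lambda$ is trivial by (T3). Therefore $\xi\cong\nu$.

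It follows that the generic fibre of $G_1^Q/\Pi\to W^Q$ is isomorphic to the variety $\SL_1(B)$. By Lemma \ref{lem:SL},
$$G_1^Q/\Pi\times\bA^{12}\sim W^Q\times\bA^{47}.$$
On the other hand, let $E$ be the $18$-dimensional space of pairs of $3\times3$ matrices. The group $\Pi$ acts on it generically freely, and $E/\Pi$ is rational \cite{Fo}. The two projections of $(G_1^Q\times E)/\Pi$, together with \eqref{eq:Pi}, give
$$G_1^Q/\Pi\times\bA^{18}\sim G_1^Q\times E/\Pi.$$
This is rational by Lemma \ref{lem:G1}. Hence $W^Q\times\bA^{53}$ is rational.
\qed

\subsection{Proof of Theorem \ref{thm:1}}

We argue by induction on $\dim G$. If $C$ is isolated, then it is a point, a symmetric space or one of the spaces of Table \ref{tab}. The claim then follows from Lemma \ref{lem:sym} and Propositions \ref{prop:F4E6}--\ref{prop:six}.

Otherwise, by Proposition \ref{prop:red}, it is enough to prove that the classes of a proper Levi subgroup $L$ are rational. The derived group of $L$ is simply connected, so such a class is isomorphic to a product of classes of its simple factors. None of these factors has type $E_8$, and the induction hypothesis applies without exceptions.\qed

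\section{The conjugacy class of order five}\label{sec:five}

In this section $G=E_8$ and $H=(\SL_5\times\SL_5)/\mu_5$, where $\mu_5$ is embedded by $\zeta\mapsto(\zeta,\zeta^2)$. The first projection $H\to\PGL_5$ attaches to an $H$-torsor $\xi$ a central simple algebra $A(\xi)$ of degree $5$. We write $\xi_G$ for the induced $G$-torsor. The use of the Rost invariant on this subgroup goes back to Chernousov \cite{Ch}.

We shall use two further results. The first is Saltman's theorem that $E/\PGL_5$ is retract rational for every generically free representation $E$ \cite{Sa}. The second is the theorem of Raghunathan and Ramanathan that a torsor under a connected reductive group over the affine line is constant, over any field of characteristic zero \cite{RR}.

\begin{Lem}\label{lem:uniq}
If $A(\xi)\cong A(\xi')$ and $r_G(\xi_G)=r_G(\xi'_G)$, then $\xi\cong\xi'$.
\end{Lem}
\pf
The twist by $\xi$ of the kernel $\SL_5$ of the first projection is a group $\SL_1(B)$, with $\deg B=5$. After twisting by $\xi$, the class $\xi'$ comes from an $\SL_1(B)$-torsor $\lambda$. The Rost invariant of $\lambda$ is $r_G(\xi'_G)-r_G(\xi_G)=0$, so $\lambda$ is trivial by (T3).
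\qed

The normalizer of the diagonal torus $T$ of $\SL_5$ is $T\rtimes S_5$, where $w\in S_5$ is represented by $\operatorname{sgn}(w)w$. The homomorphism $tw\mapsto(tw,t^2w)$ induces an embedding in $H$ of the normalizer $N_0=(T\rtimes S_5)/\mu_5$ of the maximal torus of $\PGL_5$. An $N_0$-torsor is a pair $(A,E_5)$, where $A$ is central simple of degree $5$ and $E_5\subset A$ is a maximal \'etale subalgebra.

\begin{Prop}\label{prop:N0}
Every $N_0$-torsor $\nu$ over a field $F$ induces the trivial $G$-torsor.
\end{Prop}
\pf
If $E_5$ is Galois with group $\mathbb Z/5$, then $A$ is a symbol algebra and $\nu$ is induced from the standard subgroup $\mu_5^2\subset N_0$. Two commuting semisimple elements of $G$ lie in a torus, so $\nu_G$ is trivial in this case.

In general, $E_5$ becomes Galois with group $\mathbb Z/5$ over an extension of degree prime to $5$. Moreover, every $H$-torsor becomes trivial over an extension of degree dividing $5$, namely one which splits its algebra. By restriction and corestriction, $r_G(\nu_G)=0$. By Lemma \ref{lem:uniq}, the torsor $\nu_G$ depends only on $A$. We denote it by $\gamma(A)$. We have seen that it is trivial when $A$ is cyclic.

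By Saltman's theorem, the generic algebra of degree $5$ is an Azumaya algebra over a retract of an open subset of an affine space. By versality, both $A$ and $M_5(F)$ occur as its fibres at $F$-points. Joining these two points by a line, we obtain an Azumaya algebra $\mathcal A$ over an open subset of $\bA^1_F$ containing $0$ and $1$, with fibres $A$ and $M_5(F)$ there. After shrinking, $\mathcal A$ has a maximal \'etale subalgebra. So we get a $G$-torsor on this open set, with fibre $\gamma(A)$ at $0$ and trivial fibre at $1$.

This torsor extends to every missing closed point $x$ of $\bA^1_F$. Indeed, let $F_x$ be the completion of $F(\bA^1)$ at $x$. If $\mathcal A$ is unramified at $x$, then $\mathcal A_{F_x}$ extends to an Azumaya algebra over the valuation ring. This algebra has a maximal \'etale subalgebra, so $\gamma(\mathcal A_{F_x})$ extends as well. If $\mathcal A$ is ramified at $x$, then $\mathcal A_{F_x}$ contains the unramified cyclic extension of degree $5$ given by its residue, so $\gamma(\mathcal A_{F_x})$ is trivial.

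By patching we get a $G$-torsor on $\bA^1_F$. It is constant by \cite{RR}, and therefore $\gamma(A)$ is trivial.
\qed

\noindent{\it Proof of Theorem \ref{thm:2}.}
Let $E$ be a generically free representation of $\PGL_5$. The generic fibre of $E/N_0\to E/\PGL_5$ is a variety of maximal tori, so $E/N_0$ is retract rational by (T1) and \cite{Sa}. By Proposition \ref{prop:N0}, the variety
$$Y=(G\times E)/N_0\sim G\times E/N_0$$
is retract rational too.

Let $\xi$ be the generic torsor of $G/H$, and choose an $N_0$-torsor $\nu$ with algebra $A(\xi)$. Both $\xi_G$ and $\nu_G$ are trivial, so $\xi$ is induced from $\nu$ by Lemma \ref{lem:uniq}. This means that the generic fibre of $G/N_0\to G/H$ has a rational point. That fibre is a homogeneous space of a connected linear group, so its rational points are dense.

As $Y$ is a vector bundle over $G/N_0$, the map $Y\to G/H$ has a rational section which meets any given dense open subset of $Y$. Hence $G/H$ is retract rational.\qed

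\begin{Rem}
{\rm For the remaining space $E_8/(D_5+A_3)$, the involution $(\Ad s)^2$ has fixed group of type $D_8$. The corresponding symmetric space has rank eight and the reduction of Lemma \ref{lem:Q} is not available. Rationality of this space and of $E_8/(A_4+A_4)$ would complete the solution for all simply connected semisimple groups.}
\end{Rem}

\begin{thebibliography}{99}
\bibitem{BdS} A.\ Borel, J.\ de Siebenthal, {\it Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment.\ Math.\ Helv.\ {\bf 23} (1949), 200--221.
\bibitem{Ch} V.\ I.\ Chernousov, {\it A remark on the (mod $5$)-invariant of Serre for groups of type $E_8$}, Math.\ Notes {\bf 56} (1994), 730--733.
\bibitem{CZ} C.\ Chin, D.-Q.\ Zhang, {\it Rationality of homogeneous varieties}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 369} (2017), 2651--2673.
\bibitem{CSUW} A.\ M.\ Cohen, A.\ Steinbach, R.\ Ushirobira, D.\ Wales, {\it Lie algebras generated by extremal elements}, J.\ Algebra {\bf 236} (2001), 122--154.
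\bibitem{CKPR} J.-L.\ Colliot-Th\'el\`ene, B.\ Kunyavski\u\i, V.\ L.\ Popov, Z.\ Reichstein, {\it Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos.\ Math.\ {\bf 147} (2011), 428--466.
\bibitem{CTS} J.-L.\ Colliot-Th\'el\`ene, J.-J.\ Sansuc, {\it The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst.\ Fund.\ Res., 2007, 113--186.
\bibitem{Fo} E.\ Formanek, {\it The center of the ring of $3\times3$ generic matrices}, Linear and Multilinear Algebra {\bf 7} (1979), 203--212.
\bibitem{Ga} R.\ S.\ Garibaldi, {\it The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment.\ Math.\ Helv.\ {\bf 76} (2001), 684--711.
\bibitem{GMS} S.\ Garibaldi, A.\ Merkurjev, J.-P.\ Serre, {\it Cohomological invariants in Galois cohomology}, Univ.\ Lecture Ser.\ 28, Amer.\ Math.\ Soc., 2003.
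\bibitem{Gi1} P.\ Gille, {\it Invariants cohomologiques de Rost en caract\'eristique positive}, $K$-Theory {\bf 21} (2000), 57--100.
\bibitem{Gi2} P.\ Gille, {\it Type des tores maximaux des groupes semi-simples}, J.\ Ramanujan Math.\ Soc.\ {\bf 19} (2004), 213--230.
\bibitem{GOV} V.\ V.\ Gorbatsevich, A.\ L.\ Onishchik, E.\ B.\ Vinberg, {\it Lie groups and Lie algebras III}, Encyclopaedia Math.\ Sci.\ 41, Springer, 1994.
\bibitem{KMRT} M.-A.\ Knus, A.\ Merkurjev, M.\ Rost, J.-P.\ Tignol, {\it The book of involutions}, Colloq.\ Publ.\ 44, Amer.\ Math.\ Soc., 1998.
\bibitem{MS} A.\ S.\ Merkurjev, A.\ A.\ Suslin, {\it $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Math.\ USSR Izv.\ {\bf 21} (1983), 307--340.
\bibitem{Po} V.\ L.\ Popov, {\it Rationality of adjoint orbits}, preprint, 2022.
\bibitem{Ra} M.\ S.\ Raghunathan, {\it Tori in quasi-split groups}, J.\ Ramanujan Math.\ Soc.\ {\bf 19} (2004), 281--287.
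\bibitem{RR} M.\ S.\ Raghunathan, A.\ Ramanathan, {\it Principal bundles on the affine line}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ {\bf 93} (1984), 137--145.
\bibitem{Sa} D.\ J.\ Saltman, {\it Retract rational fields and cyclic Galois extensions}, Israel J.\ Math.\ {\bf 47} (1984), 165--215.
\bibitem{Se} J.-P.\ Serre, {\it Galois cohomology}, Springer, 1997.
\bibitem{Vo} V.\ E.\ Voskresenski\u\i, {\it Algebraic groups and their birational invariants}, Transl.\ Math.\ Monogr.\ 179, Amer.\ Math.\ Soc., 1998.
\bibitem{Vu} Th.\ Vust, {\it Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull.\ Soc.\ Math.\ France {\bf 102} (1974), 317--333.
\end{thebibliography}
\end{document}
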